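\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\rv}{\boldsymbol{r}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\bv}{\boldsymbol{\beta}}
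\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\xM}{\boldsymbol{X}}
\newcommand{\MM}{\boldsymbol{M}}
\newcommand{\LM}{\boldsymbol{L}}
\newcommand{\IM}{\boldsymbol{I}}
\newcommand{\PM}{\boldsymbol{\Pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\res}[1]{\mathcal{E}(#1)}
\newcommand{\optvar}{\mathrm{V}^*}
\newcommand{\Rney}{\mathcal{R}^{\mathrm{Neyman}}_T}
\newcommand{\Rprob}{\mathcal{R}^{\mathrm{prob}}_T}
\newcommand{\Rpred}{\mathcal{R}^{\mathrm{pred}}_T}
\newcommand{\design}{\textsc{Sigmoid-FTRL}}

\title{Sigmoid-FTRL Revisited: A Short Proof of the\\ Design-Based Neyman Regret Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive Neyman Allocation asks for a sequential experiment whose variance is close to that of the best fixed design in hindsight.
For AIPW estimators with deterministic outcomes and covariates, Chen, Ge, Qian and Harshaw proved that their Sigmoid-FTRL design has Neyman Regret $O(T^{-1/2}R)$, where $T$ is the number of subjects and $R$ is the largest covariate norm.
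The hard step is to bound the fourth moments of the online regression residuals, which both depend on and determine the random assignment probabilities.
In this paper, we give a short, self-contained proof of the same theorem for the same design.
We obtain the fourth moments by interpolating between an $\ell_2$ bound and an $\ell_\infty$ bound for online ridge regression, and we control the inverse probabilities by a single self-bounding inequality.
The proof needs no additional assumption, and it shows that one of the original conditions on the sigmoid can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

When the subjects of a randomized experiment arrive one at a time, early outcomes can be used to make the rest of the experiment more precise.
The experimenter can assign more subjects to the treatment whose outcomes are harder to predict, and can refit the regressions used for covariate adjustment.
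Adaptive Neyman Allocation is the problem of doing this nearly as well as an oracle that knows every potential outcome but must commit to fixed parameters.
The excess variance over this oracle is called the Neyman Regret.

In this paper, we revisit this problem for augmented inverse propensity weighted (AIPW) estimators in the design-based framework.
Our starting point is the work of \citet{Chen2025}, who introduced the \design{} design.
Their main theorem bounds its Neyman Regret by a constant times $T^{-1/2}R$, which is of order $\sqrt{d/T}$ for $d$ bounded covariates.
They also show that the dependence on $T$ cannot be improved.

Their proof of the upper bound, the only one we know of, occupies more than forty intermediate statements \citep[Appendix~C]{Chen2025}.
Most of them serve to bound the fourth moments of the online residuals and the moments of the inverse probabilities.
We give a much shorter proof, which rests on three simplifications:
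\begin{itemize}
\item \textbf{Fourth Moments by Interpolation}: The residuals of online ridge regression are a linear function of the responses. This map is bounded on $\ell_2$, and its $t$th output is at most a constant times the current covariate radius when the inputs lie in $[-1,1]$. The $\ell_4$ bound between these two is exactly the one that is needed. This replaces an argument through auxiliary quadratic forms, summation by parts and Hardy's inequality.

\item \textbf{Inverse Probabilities by Self-Bounding}: We only use that the chosen probability scores at least as well as $1/2$ in the objective that defines it. This leads to one scalar inequality $S\le C\sqrt S$ for the mean squared residual. It replaces an analysis of first-order conditions followed by an induction over rounds.

\item \textbf{One Ridge Inequality}: A single bound for online ridge regression with noisy responses gives the prediction regret, the second moments of the residuals, and the $\ell_2$ bound above. It also removes the need to estimate column sums of leverage scores separately.
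\end{itemize}

We keep the outer structure of the original argument, which is due to \citet{Chen2025}.
This consists of splitting the Neyman Regret into two convex regrets, reducing one of them to fourth moments in the sigmoid coordinate, and separating the residuals into a deterministic part and a martingale part.
Every step is proved here in full.
We do not revisit their lower bound or their results on inference.

\subsection{Related Work}

Optimal allocation goes back to \citet{Neyman1934}, and its sequential version to \citet{Robbins1952}.
For subjects drawn from a super-population, adaptive designs that approach the optimal variance are studied by \citet{Kato2020} and \citet{Neopane2025}, among others.

In the design-based framework, \citet{Dai2023} connected the Neyman Regret of the Horvitz--Thompson estimator to online convex optimization and obtained the rate $T^{-1/2}$ up to a sub-polynomial factor.
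\citet{Noarov2025} obtained a faster rate under stronger boundedness assumptions.
\citet{Chen2025} removed the sub-polynomial factor and incorporated regression adjustment.
More recently, \citet{LiZhao2026} developed design-based inference for AIPW estimators under general adaptive designs.

The tools we use are classical.
Follow-the-regularized-leader (FTRL) is analyzed by the usual telescoping argument \citep{Orabona2019}, and it was applied to losses of the form $a/p$ by \citet{Borsos2018}.
Our ridge inequality adapts an identity that is implicit in \citet{Azoury2001} and explicit in \citet{Zhdanov2013}.
The interpolation step is an instance of the Riesz--Thorin theorem, which we prove directly by truncation in the manner of Marcinkiewicz \citep[see][Chapter~1]{Bergh1976}.
The fourth moment inequality for martingales is standard \citep{Burkholder1966,Rio2009}, and \citet{Chen2025} use it for the same purpose.

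\section{Design-based Adaptive Experiments}

\subsection{Design-Based Potential Outcomes Framework}

Subjects $t\in[T]$ arrive in a fixed order.
Subject $t$ has deterministic covariates $\xv_t\in\Reals^d$ and deterministic potential outcomes $y_t(1)$ and $y_t(0)$.
The estimand is $\tau=T^{-1}\sum_t\{y_t(1)-y_t(0)\}$.
Boldface denotes the vector of all $T$ values, as in $\yv(k)=(y_t(k))_{t\in[T]}$, and $\xM$ is the matrix with rows $\xv_t^\top$.
The norm $\norm{\cdot}$ is Euclidean, and sums over $t$ and $k$ run over $[T]$ and $\{0,1\}$.

\subsection{Adaptive Experiment Designs}

Let $Z_t\in\{0,1\}$ be the assignment of subject $t$, and let $\filt_t=\sigma(Z_1,\dots,Z_t)$.
After seeing $\xv_t$, a design chooses an $\filt_{t-1}$-measurable probability $p_t\in(0,1)$ and $\filt_{t-1}$-measurable predictors $\bv_t(1),\bv_t(0)\in\Reals^d$.
It then draws $Z_t$ with $\Pr(Z_t=1\mid\filt_{t-1})=p_t$ and observes $Y_t=y_t(Z_t)$.
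The sample space $\{0,1\}^T$ is finite, so all moments below are finite.

\subsection{Technical Assumptions}

The following assumptions are those of \citet{Chen2025}.
Write $\res{k}=T^{-1/2}\min_{\bv}\norm{\yv(k)-\xM\bv}$ and $R=\max_t\norm{\xv_t}$.

\begin{assumption}[Bounded Moments]\label{as:moments}
For constants $0<c_0\le c_1$ and both $k\in\{0,1\}$,
\[
c_0\le\res{k}\le\Big(\frac1T\sum_t y_t(k)^4\Big)^{1/4}\le c_1 .
\]
\end{assumption}

\begin{assumption}[Covariate Regularity]\label{as:cov}
For constants $c_2>0$ and $\gamma_0\in(0,\sqrt{T/d})$, we have $\sum_{s\le t}\xv_s\xv_s^\top\succeq(t/c_2)\IM$ whenever $\gamma_0\sqrt{Td}\le t\le T$.
\end{assumption}

\begin{assumption}[Maximum Radius]\label{as:radius}
For a constant $c_3>0$, we have $R\le c_3\sqrt T$.
\end{assumption}

In particular, $\norm{\yv(k)}^2\le c_1^2T$ and $\xM^\top\xM\succeq(T/c_2)\IM$.

\subsection{Adaptive AIPW Estimators}

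Define the \emph{weights} and the \emph{online residuals} by
\[
w_t(1)=\frac{Z_t}{p_t},\qquad w_t(0)=\frac{1-Z_t}{1-p_t},\qquad r_t(k)=y_t(k)-\ip{\xv_t}{\bv_t(k)} .
\]
Note that $r_t(k)$ is $\filt_{t-1}$-measurable and that $\E[w_t(k)\mid\filt_{t-1}]=1$.
The adaptive AIPW estimator is
\[
\hat\tau=\frac1T\sum_t\Big\{\ip{\xv_t}{\bv_t(1)-\bv_t(0)}+w_t(1)r_t(1)-w_t(0)r_t(0)\Big\}.
\]

\begin{proposition}[AIPW Variance]\label{prop:var}
We have $T^2\Var(\hat\tau)=\E\sum_t g_t(p_t)$, where
\[
g_t(p)=\bigg(r_t(1)\sqrt{\frac{1-p}{p}}+r_t(0)\sqrt{\frac{p}{1-p}}\bigg)^2 .
\]
\end{proposition}

\section{Adaptive Neyman Allocation}

\subsection{Formulation of the Neyman Regret}

The \emph{oracle variance} $\optvar$ is the smallest value of $\Var(\hat\tau)$ over designs that use the same nonrandom $p$, $\bv(1)$ and $\bv(0)$ in every round.

\begin{definition}
The \emph{Neyman Regret} of a design is $\Rney=T\Var(\hat\tau)-T\optvar$.
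\end{definition}

The oracle solves a single least squares problem.

\begin{proposition}\label{prop:oracle}
Let $\kappa=\sqrt{\res0/\res1}$. The oracle probability is $p^*=1/(1+\kappa^2)$, and
\[
T^2\optvar=\min_{\bv}\norm{\kappa\,\yv(1)+\kappa^{-1}\yv(0)-\xM\bv}^2 .
\]
\end{proposition}

\subsection{Decomposition of the Neyman Regret}

Let $f_t(p)=r_t(1)^2/p+r_t(0)^2/(1-p)$.
Following \citet{Chen2025}, define the \emph{probability regret} and the \emph{prediction regret} as
\[
\Rprob=\sum_t\{f_t(p_t)-f_t(p^*)\},\qquad
\Rpred=\norm{\kappa\,\rv(1)+\kappa^{-1}\rv(0)}^2-T^2\optvar .
\]

\begin{lemma}\label{lem:decomp}
For every design, $T\,\Rney=\E\Rprob+\E\Rpred$.
\end{lemma}

These three preliminary facts are verified in Appendix~\ref{app:aipw}.

\section{The Sigmoid-FTRL Design}

\subsection{Formal Description of the Sigmoid-FTRL Design}

Algorithm~\ref{alg:design} restates the design of \citet{Chen2025}.
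We write $\lambda_t$ for their inverse step size $\eta_t^{-1}$, and we carry out the minimization over $p$ in the coordinate $u=\phi^{-1}(p)$.
The numbers $R_t$ and $\lambda_t$ are deterministic.
We put $\lambda=\lambda_{T+1}=\lambda_T$.

\begin{algorithm}[t]
\caption{\design{} \citep{Chen2025}}\label{alg:design}
\KwIn{A sigmoid $\phi$ as in Condition~\ref{cond:sigmoid}.}
Let $\psi(u)=\frac12u^2+|u|^3$ and $R_0=\sqrt d$.\\
\For{$t=1,\dots,T$}{
Set $R_t=\max\{R_{t-1},\norm{\xv_t}\}$ and $\lambda_t=\sqrt T\,R_t$.\\
For $k\in\{0,1\}$, set $\widehat A_{t-1}(k)=\sum_{s<t}w_s(k)r_s(k)^2$ and
\[
\bv_t(k)=\argmin_{\bv\in\Reals^d}\ \sum_{s<t}\big(w_s(k)Y_s-\ip{\xv_s}{\bv}\big)^2+\lambda_t\norm{\bv}^2 .
\]
Set $p_t=\phi(u_t)$, where
\[
u_t=\argmin_{u\in\Reals}\ \frac{\widehat A_{t-1}(1)}{\phi(u)}+\frac{\widehat A_{t-1}(0)}{1-\phi(u)}+\lambda_t\psi(u).
\]
Draw $Z_t\sim\mathrm{Bernoulli}(p_t)$ and observe $Y_t$.
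}
\end{algorithm}

\begin{condition}[Sigmoid Condition]\label{cond:sigmoid}
The function $\phi:\Reals\to(0,1)$ and its reciprocal $G=1/\phi$ have these properties:
\begin{enumerate}
\item $\phi$ is strictly increasing, $\phi(u)+\phi(-u)=1$, and $\phi(+\infty)=1$.
\item $G(u)$ and $G(-u)=1/(1-\phi(u))$ are convex.
\item For constants $b_1,b_2,b_3>0$: (a) $-G'\le b_1$ on $\Reals$; (b) $G''(u)\le b_2(1+|u|)^{-3}$ on $\Reals$; (c) $G''(u)\ge b_3(1+u)^{-3}$ for $u\ge0$. Finitely many exceptional points are allowed in (b) and (c).
\end{enumerate}
\end{condition}

\subsection{Neyman Regret Guarantee}

Our goal is the following result, which is Theorem~4.1 of \citet{Chen2025}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:moments}--\ref{as:radius} and Condition~\ref{cond:sigmoid} hold. Then \design{} satisfies
\[
\Rney\le C\,T^{-1/2}R ,
\]
where $C$ is bounded by a polynomial in $1/c_0$, $c_1$, $c_2$, $c_3$, $\gamma_0$, $b_1$ and $1/b_3$.
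Part 3(b) of Condition~\ref{cond:sigmoid} may be omitted.
\end{theorem}

From now on, the hypotheses of the theorem are in force, and $a\lesssim b$ means $a\le Cb$ for a constant $C$ of this kind.
We will show that both expected regrets are $\lesssim\lambda$.
This section states each step and explains its idea. The complete proofs are in Appendix~\ref{app:upper}.

Online ridge regression is a fixed linear map of the responses.
To describe it, let
\[
\MM_t=\lambda_t\IM+\sum_{s<t}\xv_s\xv_s^\top,\qquad
h_t=\xv_t^\top\MM_t^{-1}\xv_t,\qquad
\Pi_{t,s}=\xv_t^\top\MM_t^{-1}\xv_s\,\mathbf 1[s<t].
\]
The prediction made in round $t$ from responses $\zv\in\Reals^T$ is $(\PM\zv)_t$.
The design uses the responses $\yv(k)+\xiv(k)$, where $\xi_t(k)=(w_t(k)-1)\,y_t(k)$ is a martingale difference sequence.
Hence
\begin{equation}\label{eq:resid}
\rv(k)=\yv(k)-\PM\big(\yv(k)+\xiv(k)\big).
\end{equation}
The next lemma lists what we need to know about $\lambda_t$, $h_t$ and $\PM$.

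\begin{lemma}\label{lem:basic}
For every $t\in[T]$:
\begin{enumerate}
\item[(a)] $\sqrt T\le\lambda_t\le\lambda\lesssim\sqrt T R\lesssim T$.
\item[(b)] $\sum_s\Pi_{t,s}^2\le h_t\le R_t^2/\lambda_t\le\lambda/T$.
\item[(c)] $h_t\lesssim R_t^2/(t+\lambda_t)$. Consequently, $\sum_{s\le T} h_s^2/\lambda_s\lesssim(\lambda/T)^2$.
\end{enumerate}
\end{lemma}

\subsection{Probability Regret}\label{sec:prob}

Define the estimated losses and the FTRL objectives by
\[
\hat f_t(u)=w_t(1)r_t(1)^2\,G(u)+w_t(0)r_t(0)^2\,G(-u),\qquad
H_t(u)=\sum_{s<t}\hat f_s(u)+\lambda_t\psi(u),
\]
so that $u_t$ minimizes $H_t$.
Let $q_t=\max\{1/p_t,\,1/(1-p_t)\}$.
Inverse weighting inflates the expected squared slope of $\hat f_t$ by the factor $q_t\lesssim1+|u_t|$.
The regularizer has curvature of the same order at $u_t$, so the two effects cancel.
This observation, due to \citet{Chen2025}, gives the following bound.

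\begin{proposition}\label{prop:prob}
$\displaystyle\E\Rprob\lesssim\lambda+\sum_{t,k}\frac{\E r_t(k)^4}{\lambda_t}$.
\end{proposition}

\subsection{Prediction Regret}

The next lemma is our only estimate of the accuracy of ridge regression.
It says that martingale noise in round $t$ costs its variance multiplied by the leverage $h_t$.

\begin{lemma}[Ridge Inequality]\label{lem:ridge}
Let $\vv\in\Reals^T$ and $\bv\in\Reals^d$ be deterministic, and let $(\xi_t)$ be a martingale difference sequence with respect to $(\filt_t)$. Then
\[
\E\norm{\vv-\PM(\vv+\xiv)}^2\le\Big(1+\frac\lambda T\Big)\Big(\norm{\vv-\xM\bv}^2+\lambda\norm{\bv}^2+\sum_t h_t\E\xi_t^2\Big).
\]
\end{lemma}

To apply it, we must control the noise, whose size depends on $q_t$.
Here the dependence is circular, since $q_t$ is driven by the residuals and the residuals are driven by the noise.
However, going once around this loop takes a square root.
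With $S=1+T^{-1}\sum_k\E\norm{\rv(k)}^2$, the inequality $H_t(u_t)\le H_t(0)$ gives $\E q_t^3\lesssim ST/\lambda_t$, and Lemma~\ref{lem:ridge} then gives $S\lesssim\sqrt S$.

\begin{lemma}[Self-Bounding]\label{lem:self}
We have $\E q_t^3\lesssim T/\lambda_t$ for every $t$, and $\sum_{t,k}h_t\E\xi_t(k)^2\lesssim\lambda$.
\end{lemma}

The first bound is weaker than the bound of order $(T/\lambda_t)^{3/4}$ obtained by \citet{Chen2025}, but it is enough.
Applying Lemma~\ref{lem:ridge} to the oracle's response vector now yields the prediction regret.

\begin{proposition}\label{prop:pred}
$\E\Rpred\lesssim\lambda$.
\end{proposition}

\subsection{Fourth Moments: Interpolation}

Let $\LM=\IM-\PM$, so that \eqref{eq:resid} reads $\rv(k)=\LM\yv(k)-\PM\xiv(k)$.
The map $\LM$ obeys two simple estimates:
\begin{equation}\label{eq:endpoints}
\norm{\LM\vv}^2\le B\norm{\vv}^2
\qquad\text{and}\qquad
|(\LM\vv)_t|\le KR_t\norm{\vv}_\infty,
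\qquad\text{where } B,K\lesssim1 .
\end{equation}
The first is Lemma~\ref{lem:ridge} with $\xiv=0$ and $\bv=0$.
The second holds because $\sum_s|\Pi_{t,s}|\le\sqrt{t\,h_t}\lesssim R_t$ by Lemma~\ref{lem:basic}, and $R_t\ge1$.
The fourth moment bound lies halfway between them.

\begin{lemma}[Interpolation]\label{lem:interp}
For every $\vv\in\Reals^T$, we have $\sum_t(\LM\vv)_t^4/R_t^2\le BK^2\sum_t v_t^4$.
\end{lemma}

This handles the deterministic part $\LM\yv(k)$.
Each entry of $\PM\xiv(k)$ is a sum of martingale differences, and Lemma~\ref{lem:self} supplies their fourth moments.
Together, the two parts give the last estimate.

\begin{proposition}\label{prop:fourth}
For both $k\in\{0,1\}$, we have $\sum_t\E r_t(k)^4/R_t^2\lesssim T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $1/\lambda_t\le(\lambda/T)/R_t^2$ by Lemma~\ref{lem:basic}(b), Propositions~\ref{prop:prob} and~\ref{prop:fourth} give $\E\Rprob\lesssim\lambda$.
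Adding Proposition~\ref{prop:pred} and using Lemma~\ref{lem:decomp}, we get $T\,\Rney\lesssim\lambda\lesssim\sqrt TR$.
\end{proof}

\section{Conclusion}

We have reproved the $T^{-1/2}R$ Neyman Regret bound for \design{} using one ridge inequality, one self-bounding step and one interpolation.
Lemmas~\ref{lem:ridge} and~\ref{lem:interp} do not involve the rule for choosing $p_t$, so they also apply to other designs with the same ridge predictors.

The central limit theorem of \citet{Chen2025} uses finer control of the inverse probabilities than Lemma~\ref{lem:self} provides.
We leave open whether its proof can be shortened in a similar way.

\begin{thebibliography}{99}
\small
\bibitem[Azoury and Warmuth(2001)]{Azoury2001}
K.~S. Azoury and M.~K. Warmuth (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Machine Learning} 43, 211--246.

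\bibitem[Bergh and L\"ofstr\"om(1976)]{Bergh1976}
J.~Bergh and J.~L\"ofstr\"om (1976). \emph{Interpolation Spaces: An Introduction}. Springer.

\bibitem[Borsos et~al.(2018)]{Borsos2018}
Z.~Borsos, A.~Krause and K.~Y. Levy (2018). Online variance reduction for stochastic optimization. \emph{Conference on Learning Theory}. arXiv:1802.04715.

\bibitem[Burkholder(1966)]{Burkholder1966}
D.~L. Burkholder (1966). Martingale transforms. \emph{Annals of Mathematical Statistics} 37, 1494--1504.

\bibitem[Chen et~al.(2025)]{Chen2025}
F.~Chen, S.~Ge, J.~Qian and C.~Harshaw (2025). Sigmoid-FTRL: Design-based adaptive Neyman allocation for AIPW estimators. arXiv:2511.19905.

\bibitem[Dai et~al.(2023)]{Dai2023}
J.~Dai, P.~Gradu and C.~Harshaw (2023). Clip-OGD: An experimental design for adaptive Neyman allocation in sequential experiments. \emph{Advances in Neural Information Processing Systems} 36.

\bibitem[Jaakkola and Jordan(2000)]{Jaakkola2000}
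T.~S. Jaakkola and M.~I. Jordan (2000). Bayesian parameter estimation via variational methods. \emph{Statistics and Computing} 10, 25--37.

\bibitem[Kato et~al.(2020)]{Kato2020}
M.~Kato, T.~Ishihara, J.~Honda and Y.~Narita (2020). Efficient adaptive experimental design for average treatment effect estimation. Preprint.

\bibitem[Li and Zhao(2026)]{LiZhao2026}
X.~Li and A.~Zhao (2026). Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998.

\bibitem[Neopane et~al.(2025)]{Neopane2025}
O.~Neopane, A.~Ramdas and A.~Singh (2025). Logarithmic Neyman regret for adaptive estimation of the average treatment effect. \emph{International Conference on Artificial Intelligence and Statistics}, PMLR 258, 4303--4311.

\bibitem[Neyman(1934)]{Neyman1934}
J.~Neyman (1934). On the two different aspects of the representative method. \emph{Journal of the Royal Statistical Society} 97, 558--625.

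\bibitem[Noarov et~al.(2025)]{Noarov2025}
G.~Noarov, R.~Fogliato, M.~Bertran and A.~Roth (2025). Stronger Neyman regret guarantees for adaptive experimental design. \emph{International Conference on Machine Learning}.

\bibitem[Orabona(2019)]{Orabona2019}
F.~Orabona (2019). A modern introduction to online learning. arXiv:1912.13213.

\bibitem[Rio(2009)]{Rio2009}
E.~Rio (2009). Moment inequalities for sums of dependent random variables under projective conditions. \emph{Journal of Theoretical Probability} 22, 146--163.

\bibitem[Robbins(1952)]{Robbins1952}
H.~Robbins (1952). Some aspects of the sequential design of experiments. \emph{Bulletin of the American Mathematical Society} 58, 527--535.

\bibitem[Zhdanov and Kalnishkan(2013)]{Zhdanov2013}
F.~Zhdanov and Y.~Kalnishkan (2013). An identity for kernel ridge regression. \emph{Theoretical Computer Science} 473. arXiv:1112.1390.
\end{thebibliography}

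\appendix

\section{Preliminary Results}

This appendix verifies the facts about the estimator, the sigmoid and the covariates, and recalls a martingale inequality.

\subsection{Properties of the AIPW Estimator}\label{app:aipw}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
We have
\[
T(\hat\tau-\tau)=\sum_t(Z_t-p_t)\Big(\frac{r_t(1)}{p_t}+\frac{r_t(0)}{1-p_t}\Big).
\]
The summands are martingale differences with conditional variances $g_t(p_t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Fix $p$ and let $a=\sqrt{(1-p)/p}$.
For fixed predictors, Proposition~\ref{prop:var} gives
\[
T^2\Var(\hat\tau)=\big\lVert a\,\yv(1)+a^{-1}\yv(0)-\xM\big(a\bv(1)+a^{-1}\bv(0)\big)\big\rVert^2 .
\]
Let $\ev(k)$ be the least squares residual of $\yv(k)$ on $\xM$.
Residuals are linear in the response, so the minimum over the predictors is
\[
\norm{a\,\ev(1)+a^{-1}\ev(0)}^2=T\big(a^2\res1^2+a^{-2}\res0^2\big)+2\ip{\ev(1)}{\ev(0)} .
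\]
This is smallest at $a=\kappa$, that is, at $p=p^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Expanding the square gives $g_t(p)=f_t(p)-(r_t(1)-r_t(0))^2$.
Hence $\sum_t g_t(p_t)=\Rprob+\sum_t g_t(p^*)=\Rprob+\Rpred+T^2\optvar$.
Now take expectations.
\end{proof}

\subsection{Consequences of the Sigmoid Condition}

The function $G$ is decreasing and $b_1$-Lipschitz, with $G(0)=2$.
Since $G'$ is nondecreasing and nonpositive, $-G'(0)\ge\int_0^\infty G''\ge b_3/2$.
The tangent line at $0$ and the Lipschitz bound therefore give
\begin{equation}\label{eq:sigmoid}
\frac{b_3}{2}|u|\le G(-|u|)=\max\Big\{\frac1{\phi(u)},\frac1{1-\phi(u)}\Big\}\le2+b_1|u| .
\end{equation}
In particular, $q_t\le2+b_1|u_t|$.
Assumption~\ref{as:moments} gives $\kappa^{\pm2}\le c_1/c_0$, so $1/p^*$ and $1/(1-p^*)$ are at most $1+c_1/c_0$.
By \eqref{eq:sigmoid}, the point $u^*=\phi^{-1}(p^*)$ satisfies $\psi(u^*)\lesssim1$.

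Next, $\psi(u)=\chi(u^2)$ for the convex function $\chi(s)=s/2+s^{3/2}$.
We take a tangent in the variable $u^2$, a device familiar from variational bounds \citep{Jaakkola2000}.
Using $v^2-u^2=2u(v-u)+(v-u)^2$, we get
\begin{equation}\label{eq:curv}
\psi(v)-\psi(u)\ge\chi'(u^2)(v^2-u^2)=\psi'(u)(v-u)+\tfrac12(1+3|u|)(v-u)^2 .
\end{equation}
This plays the role of the Bregman divergence bound in \citet[Lemma~4.5]{Chen2025}.

\subsection{Step Sizes and Leverage Scores}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The sequence $R_t\ge1$ is nondecreasing, and $R_T=\max\{\sqrt d,R\}$.
Taking traces in $\xM^\top\xM\succeq(T/c_2)\IM$ gives $d\le c_2R^2$, so $R_T\lesssim R$.
The last inequality is Assumption~\ref{as:radius}.

(b) We have $\sum_s\Pi_{t,s}^2=\xv_t^\top\MM_t^{-1}(\MM_t-\lambda_t\IM)\MM_t^{-1}\xv_t\le h_t$.
Since $\MM_t\succeq\lambda_t\IM$, we also have $h_t\le R_t^2/\lambda_t=\lambda_t/T$.

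(c) Let $\mu_t\ge0$ be the least eigenvalue of $\sum_{s<t}\xv_s\xv_s^\top$.
By Assumption~\ref{as:cov}, either $t-1\le c_2\mu_t$ or $t-1<\gamma_0\sqrt{Td}\le\gamma_0\lambda_t$.
In both cases $t+\lambda_t\lesssim\mu_t+\lambda_t$, and $h_t\le R_t^2/(\mu_t+\lambda_t)$ gives the first claim.
Since $R_t^2=\lambda_t^2/T$ and $x\mapsto x^3/(t+x)^2$ is increasing on $(0,\infty)$,
\[
\sum_t\frac{h_t^2}{\lambda_t}
\lesssim\frac1{T^2}\sum_t\frac{\lambda_t^3}{(t+\lambda_t)^2}
\le\frac{\lambda^3}{T^2}\sum_{t\ge1}\frac1{(t+\lambda)^2}
\le\frac{\lambda^2}{T^2}. \qedhere
\]
\end{proof}

\subsection{Martingale Moments}

If $Z$ is Bernoulli$(p)$, then $\E(Z/p-1)^2=(1-p)/p\le1/p$ and $\E(Z/p-1)^4=(1-p)\{(1-p)^3+p^3\}/p^3\le1/p^3$.
Conditioning on $\filt_{t-1}$, we obtain
\begin{equation}\label{eq:noise}
\E\xi_t(k)^2\le y_t(k)^2\,\E q_t,\qquad \E\xi_t(k)^4\le y_t(k)^4\,\E q_t^3 .
\end{equation}
We also need the following standard inequality, in which $\norm{U}_4=(\E U^4)^{1/4}$.

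\begin{lemma}\label{lem:mart}
Martingale differences $D_1,\dots,D_n$ satisfy $\norm{\sum_sD_s}_4^2\le6\sum_s\norm{D_s}_4^2$.
\end{lemma}

\begin{proof}
Let $U_s=D_1+\dots+D_s$, $x=\norm{U_n}_4^2$ and $W=\sum_s\norm{D_s}_4^2$.
Write $U_n^2=\sum_sD_s^2+2\sum_sU_{s-1}D_s$.
The terms $U_{s-1}D_s$ are orthogonal, and $\E U_{s-1}^2D_s^2\le x\norm{D_s}_4^2$ by the Cauchy--Schwarz and conditional Jensen inequalities.
Taking $L^2$ norms gives $x\le W+2\sqrt{xW}\le3W+x/2$.
\end{proof}

\section{Neyman Regret Upper Bound}\label{app:upper}

We prove the remaining statements in the order in which they appear.
Throughout, let $\alpha_t=\sum_k w_t(k)r_t(k)^2$.

\subsection{Probability Regret}

\begin{proof}[Proof of Proposition~\ref{prop:prob}]
Each $\hat f_s$ is convex and $H_t'(u_t)=0$, so \eqref{eq:curv} gives, for all $v\in\Reals$,
\[
H_t(v)\ge H_t(u_t)+\tfrac12\lambda_t(1+3|u_t|)(v-u_t)^2 .
\]
Moreover, $H_{t+1}\ge H_t+\hat f_t$ and $\hat f_t(v)\ge\hat f_t(u_t)-b_1\alpha_t|v-u_t|$.
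Minimizing over $v$,
\[
\min H_{t+1}\ge\min H_t+\hat f_t(u_t)-\frac{b_1^2\alpha_t^2}{2\lambda_t(1+3|u_t|)} .
\]
Sum over $t$, and use $\min H_1=0$ and $\min H_{T+1}\le H_{T+1}(u^*)$, to get
\[
\sum_t\{\hat f_t(u_t)-\hat f_t(u^*)\}\le\lambda\psi(u^*)+\sum_t\frac{b_1^2\alpha_t^2}{2\lambda_t(1+3|u_t|)} .
\]
The left side has expectation $\E\Rprob$, and $\psi(u^*)\lesssim1$.
Finally, since $w_t(1)w_t(0)=0$,
\[
\E[\alpha_t^2\mid\filt_{t-1}]=\frac{r_t(1)^4}{p_t}+\frac{r_t(0)^4}{1-p_t}\le(2+b_1|u_t|)\sum_k r_t(k)^4 ,
\]
and $2+b_1|u_t|\lesssim1+3|u_t|$.
\end{proof}

\subsection{Ridge Inequality and Inverse Probability Moments}

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
Let $\zv=\vv+\xiv$ and $\rv=\vv-\PM\zv$.
Let $\boldsymbol\theta_t$ minimize
\[
F_t(\boldsymbol\theta)=\sum_{s<t}(z_s-\ip{\xv_s}{\boldsymbol\theta})^2+\lambda_t\norm{\boldsymbol\theta}^2 .
\]
Then $z_t-\ip{\xv_t}{\boldsymbol\theta_t}=r_t+\xi_t$ and $F_t(\boldsymbol\theta)-F_t(\boldsymbol\theta_t)=(\boldsymbol\theta-\boldsymbol\theta_t)^\top\MM_t(\boldsymbol\theta-\boldsymbol\theta_t)$.
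Thus, for every $\boldsymbol\theta$,
\[
|r_t+\xi_t|\le|z_t-\ip{\xv_t}{\boldsymbol\theta}|+\sqrt{h_t}\,\sqrt{F_t(\boldsymbol\theta)-F_t(\boldsymbol\theta_t)} .
\]
By Cauchy--Schwarz and $\lambda_{t+1}\ge\lambda_t$,
\[
\frac{(r_t+\xi_t)^2}{1+h_t}\le(z_t-\ip{\xv_t}{\boldsymbol\theta})^2+F_t(\boldsymbol\theta)-F_t(\boldsymbol\theta_t)\le F_{t+1}(\boldsymbol\theta)-F_t(\boldsymbol\theta_t).
\]
Take $\boldsymbol\theta=\boldsymbol\theta_{t+1}$ and sum over $t$.
The right side telescopes to $\min F_{T+1}\le\norm{\zv-\xM\bv}^2+\lambda\norm{\bv}^2$.
Since $r_t$ is $\filt_{t-1}$-measurable, the cross terms vanish in expectation, leaving
\[
\sum_t\frac{\E r_t^2+\E\xi_t^2}{1+h_t}\le\norm{\vv-\xM\bv}^2+\lambda\norm{\bv}^2+\sum_t\E\xi_t^2 .
\]
To finish, use $1-1/(1+h_t)\le h_t$ for the noise terms and $h_t\le\lambda/T$ for the residuals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Let $S=1+T^{-1}\sum_k\E\norm{\rv(k)}^2$, which is finite, and let $N=\sum_{t,k}h_t\E\xi_t(k)^2$.
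The losses $\hat f_s$ are nonnegative, so
\[
\lambda_t|u_t|^3\le H_t(u_t)\le H_t(0)=2\sum_{s<t}\alpha_s .
\]
The right side has expectation at most $2ST$.
Since $q_t\le2+b_1|u_t|$ and $\lambda_t\lesssim T$,
\begin{equation}\label{eq:qS}
\E q_t^3\lesssim ST/\lambda_t .
\end{equation}
As $q_t\ge1$, we have $\E q_t\le(\E q_t^3)^{1/2}$.
Combining \eqref{eq:noise}, Cauchy--Schwarz, \eqref{eq:qS} and Lemma~\ref{lem:basic}(c),
\begin{equation}\label{eq:NS}
N\le\sum_k\Big(\sum_t y_t(k)^4\Big)^{1/2}\Big(\sum_t h_t^2\,\E q_t^3\Big)^{1/2}
\lesssim\sqrt T\,\Big(ST\cdot\frac{\lambda^2}{T^2}\Big)^{1/2}=\sqrt S\,\lambda .
\end{equation}
On the other hand, Lemma~\ref{lem:ridge} with $\bv=0$, applied to \eqref{eq:resid}, gives $ST\lesssim T+N$.
By \eqref{eq:NS} and $\lambda\lesssim T$, this means $S\lesssim\sqrt S$, so $S\lesssim1$.
Both claims now follow from \eqref{eq:qS} and \eqref{eq:NS}.
\end{proof}

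\subsection{Prediction Regret}

\begin{proof}[Proof of Proposition~\ref{prop:pred}]
Let $\vv=\kappa\,\yv(1)+\kappa^{-1}\yv(0)$ and $\xiv=\kappa\,\xiv(1)+\kappa^{-1}\xiv(0)$.
By \eqref{eq:resid},
\[
\kappa\,\rv(1)+\kappa^{-1}\rv(0)=\vv-\PM(\vv+\xiv).
\]
Let $\bv$ be the least squares coefficient of $\vv$ on $\xM$, so that $\norm{\vv-\xM\bv}^2=T^2\optvar$.
Lemma~\ref{lem:ridge} gives
\[
\E\Rpred\le\frac\lambda T\norm{\vv-\xM\bv}^2+\Big(1+\frac\lambda T\Big)\Big(\lambda\norm{\bv}^2+\sum_t h_t\E\xi_t^2\Big).
\]
Since $\kappa^{\pm1}\lesssim1$, we have $\norm{\vv-\xM\bv}^2+\norm{\xM\bv}^2=\norm{\vv}^2\lesssim T$.
Hence $\norm{\bv}^2\le c_2\norm{\xM\bv}^2/T\lesssim1$.
Lemma~\ref{lem:self} gives $\sum_t h_t\E\xi_t^2\lesssim\lambda$, and $\lambda/T\lesssim1$, so every term is $\lesssim\lambda$.
\end{proof}

\subsection{Fourth Moments of the Online Residuals}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
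For $\theta\ge0$, define $\vv^\theta$ by $v_t^\theta=\operatorname{sgn}(v_t)(|v_t|-\theta)_+$, so that $\norm{\vv-\vv^\theta}_\infty\le\theta$.
The second bound in \eqref{eq:endpoints} gives $|(\LM\vv)_t|\le|(\LM\vv^\theta)_t|+KR_t\theta$.
The first then gives
\[
\sum_t\big(|(\LM\vv)_t|-KR_t\theta\big)_+^2\le\norm{\LM\vv^\theta}^2\le B\sum_t(|v_t|-\theta)_+^2 .
\]
Multiply by $12\theta$ and integrate over $\theta\ge0$, using $\int_0^\infty12\theta\,(x-c\theta)_+^2\,d\theta=x^4/c^2$ for $x\ge0$ and $c>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourth}]
Fix $k$ and omit it from the notation.
We have $r_t^4\le8(\LM\yv)_t^4+8(\PM\xiv)_t^4$.
Lemma~\ref{lem:interp} and Assumption~\ref{as:moments} give $\sum_t(\LM\yv)_t^4/R_t^2\lesssim T$.

For the noise, Lemma~\ref{lem:mart}, Cauchy--Schwarz and Lemma~\ref{lem:basic}(b) give
\[
\E(\PM\xiv)_t^4\le36\Big(\sum_{s<t}\Pi_{t,s}^2\norm{\xi_s}_4^2\Big)^2
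\le36\,\frac{R_t^2}{\lambda_t}\sum_{s<t}\Pi_{t,s}^2\,\E\xi_s^4 .
\]
By \eqref{eq:noise} and Lemma~\ref{lem:self}, $\E\xi_s^4\lesssim y_s^4\,T/\lambda_s\le y_s^4\lambda_t$, because $\lambda_s\lambda_t\ge T$.
Applying the first bound in \eqref{eq:endpoints} to the $s$th standard basis vector shows that $\sum_t\Pi_{t,s}^2\le B$.
Therefore
\[
\sum_t\frac{\E(\PM\xiv)_t^4}{R_t^2}\lesssim\sum_s y_s^4\sum_t\Pi_{t,s}^2\lesssim T. \qedhere
\]
\end{proof}

\end{document}
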